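\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\KP}{\mathrm{KP}}

\begin{document}

\title{Regularity conditions for arbitrary ample groupoid algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Abrams and Rangaswamy proved that a Leavitt path algebra is von Neumann regular, $\pi$-regular, strongly $\pi$-regular or locally matricial precisely when its graph is acyclic. We extend this theorem to the Steinberg algebra of every ample groupoid over a field of characteristic zero, and to the groupoid of every partially defined local homeomorphism over an arbitrary field. We then show that the restriction on the characteristic is necessary, already for graphs of rank two. There is a $2$-graph whose Kumjian--Pask algebra over every field of positive characteristic is simple and algebraic, hence strongly $\pi$-regular, but is neither von Neumann regular nor locally finite dimensional. Thus the theorem of Abrams and Rangaswamy holds for $k$-graphs over $K$ if and only if $k=1$ or $K$ has characteristic zero.
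\end{abstract}

\bigskip

This article concerns the range of validity of \cite[Theorem 1]{AR}. That theorem says that, for any graph $E$ and any field $K$, the following are equivalent: (1) $L_K(E)$ is von Neumann regular. (2) $L_K(E)$ is $\pi$-regular. (3) $E$ is acyclic. (4) $L_K(E)$ is locally $K$-matricial. (5) $L_K(E)$ is strongly $\pi$-regular. Leavitt path algebras are special cases of the algebras $K\G$ of ample groupoids, as are group algebras and the Kumjian--Pask algebras of higher-rank graphs. Theorem \ref{main} extends the five-fold equivalence to every ample groupoid in characteristic zero. In all characteristics it extends the equivalence to a class which contains all graph groupoids. Finite $p$-groups show that in characteristic $p$ some condition on the isotropy is needed, and one might expect this to be the only obstruction. Our principal result, Theorem \ref{counter}, shows that it is not: the equivalence fails in every positive characteristic for the groupoid of a single $2$-graph, which has trivial isotropy.

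The closest earlier work is that of Steinberg and van Wyk. By \cite[Theorem A]{SW}, $K\G$ is von Neumann regular if and only if $\G$ is approximately quasi-compact and the order of each finite subgroup of an isotropy group is nonzero in $K$. This settles condition (1); our contribution concerns the weaker conditions (2) and (5). For groups in characteristic zero these are covered by a theorem of Formanek \cite{F}. Simple Kumjian--Pask algebras which are neither purely infinite nor locally matricial appear in \cite[\S 7]{ACHR}, but those algebras contain Laurent polynomial rings and so are not algebraic.

We first fix terminology. A ring $R$ is \emph{von Neumann regular} if $a\in aRa$ for all $a\in R$. It is \emph{$\pi$-regular} if each $a$ has a power with $a^n\in a^nRa^n$, and \emph{strongly $\pi$-regular} if each $a$ has a power with $a^n\in a^{n+1}R\cap Ra^{n+1}$. An algebra is \emph{algebraic} if each element generates a finite dimensional subalgebra; such an algebra is strongly $\pi$-regular. An algebra is \emph{locally $K$-matricial} if it is a directed union of finite direct sums of matrix algebras over $K$. We put $\N=\{0,1,2,\dots\}$. For a set $\Omega$ we let $K[\Omega]$ be the vector space with basis $\{\delta_\omega\mid\omega\in\Omega\}$. We view its endomorphisms as matrices, and identify a partial bijection of $\Omega$ with the corresponding $0$--$1$ matrix.

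\begin{definition}
An \emph{ample groupoid} is an \'etale groupoid $\G$ whose unit space $\G^0$ is Hausdorff and has a basis of compact open sets. We do not assume that $\G$ is Hausdorff or second countable. The domain and range maps are $d$ and $r$, and $\Gamma(\G)$ is the inverse semigroup of compact open bisections. The \emph{Steinberg algebra} $K\G$ is the span of the functions $1_U$, $U\in\Gamma(\G)$, with product $1_U1_V=1_{UV}$. We call $\G$ \emph{principal} if its isotropy groups are trivial. Following \cite{SW}, $\G$ is \emph{approximately quasi-compact} if it is a directed union of quasi-compact open subgroupoids.
\end{definition}

By \cite[Proposition 3.4]{SW}, $\G$ is approximately quasi-compact if and only if $\Gamma(\G)$ is locally finite. This holds if and only if $\G$ is a directed union of open subgroupoids, in each of which the $d$-fibres have bounded finite size.

Each $U\in\Gamma(\G)$ defines a partial bijection $g\mapsto Ug$ of the set $\G$, and this makes $K[\G]$ a $K\G$-module. A linear combination of $M$ functions $1_U$ acts by a matrix with at most $M$ nonzero entries in each row and column. Given a finite set $\Sigma\subseteq\Gamma(\G)$ closed under inversion, join $g$ to $Ug$ whenever $U\in\Sigma$ and $Ug$ is defined. We call the components of the resulting graph \emph{$\Sigma$-components}. The $d$-fibres of the open subgroupoid generated by $\bigcup\Sigma$ are $\Sigma$-components. Hence $\G$ is approximately quasi-compact provided that, for each $\Sigma$, the $\Sigma$-components have bounded finite size.

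The first proposition is a variant of arguments in \cite{GPS} and \cite{SW}.

\begin{proposition}\label{local}
If $\G$ is approximately quasi-compact, then $K\G$ is a directed union of finite dimensional subalgebras. These may be taken semisimple if $\operatorname{char}K=0$. If $\G$ is principal, then $K\G$ is locally $K$-matricial for every $K$.
\end{proposition}

\begin{proof}
Any finite subset of $K\G$ lies in the span of $\{1_U\mid U\in S\}$ for some finite inverse subsemigroup $S$ of $\Gamma(\G)$. Consider the atoms of the Boolean ring of sets generated by the idempotents of $S$. Each $U\in S$ carries the atoms in $d(U)$ onto the atoms in $r(U)$. So the bisections $UA$, with $U\in S$ and $A\subseteq d(U)$ an atom, form a finite groupoid, and non-composable pairs have empty product. The span of the $1_{UA}$ contains each $1_U$, and is a homomorphic image of an algebra $\bigoplus_i \mathrm M_{n_i}(KG_i)$, where the $G_i$ are isotropy groups of this finite groupoid. In characteristic zero it is semisimple by Maschke's theorem.

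Suppose $\G$ is principal. For $U\in S$, each point of $d(U)$ has a compact open neighborhood $V\subseteq d(U)$ with either $UV=V$ or $r(UV)\cap V=\emptyset$. Cover each $d(U)$ by finitely many such sets and adjoin them to $S$. The resulting inverse semigroup is still finite, and its non-idempotent elements are restrictions of elements of $S$. For its atoms $A$, the equality $r(UA)=A$ forces $UA=A$. So now every $G_i$ is trivial.
\end{proof}

The last step of the next proof adapts the augmentation argument of Connell, as used in \cite{SW}.

\begin{proposition}\label{zero}
If $\operatorname{char}K=0$ and $K\G$ is $\pi$-regular, then $\G$ is approximately quasi-compact.
\end{proposition}

\begin{proof}
Fix $\Sigma$, and put $\Delta=\sum_{U\in\Sigma}(1_{d(U)}-1_U)$. It acts on $K[\G]$ by a symmetric integer matrix whose columns sum to zero. For $f\in\mathbb Q[\G]$ we have
$$\langle\Delta f,f\rangle=\frac12\sum_{U\in\Sigma}\ \sum_{g:\ Ug\text{ defined}}\big(f(g)-f(Ug)\big)^2 .$$
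If $\Delta^nf=0$, then $\Delta f=0$ by symmetry, so $f$ is constant on $\Sigma$-components. Expanding in a $\mathbb Q$-basis of $K$ gives the same conclusion for $f\in K[\G]$.

Choose $n\ge1$ and $y\in K\G$ with $\Delta^ny\Delta^n=\Delta^n$, and let $z$ be the matrix $1-\Delta^ny$. For some $M$, each row of $z$ has at most $M$ nonzero entries. Since $z\Delta^n=0$, each row is constant on $\Sigma$-components. Each column of $z$ sums to $1$, so for every $g$ some row is nonzero at $g$. That row is nonzero on the whole $\Sigma$-component of $g$, which therefore has at most $M$ elements.
\end{proof}

\begin{definition}
Let $X$ be a totally disconnected locally compact Hausdorff space, and let $\sigma$ be a local homeomorphism from an open subset of $X$ into $X$. The \emph{Deaconu--Renault groupoid} of $\sigma$ is
$$\G(\sigma)=\{(x',m-n,x)\mid m,n\in\N,\ \sigma^mx'=\sigma^nx\},$$
with product $(x'',k,x')(x',l,x)=(x'',k+l,x)$. A basis of compact open bisections is formed by the sets
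$$Z(A,m,n,B)=\{(x',m-n,x)\mid x'\in A,\ x\in B,\ \sigma^mx'=\sigma^nx\},$$
where $\sigma^m$ and $\sigma^n$ are defined and injective on the compact open sets $A$ and $B$ respectively, and $\sigma^mA=\sigma^nB$. We call $\sigma$ \emph{transient} if for each compact open $C\subseteq\operatorname{dom}\sigma$ there is an $N$ such that no $x$ has $x,\sigma x,\dots,\sigma^{N-1}x$ all in $C$.
\end{definition}

\begin{proposition}\label{rankone}
Let $K$ be any field.

(1) If $K\G(\sigma)$ is $\pi$-regular, then $\sigma$ is transient.

(2) If $\sigma$ is transient, then $\G(\sigma)$ is approximately quasi-compact.
\end{proposition}

\begin{proof}
Given a compact open $C\subseteq\operatorname{dom}\sigma$, define a partial map $\tau$ of $\G(\sigma)$ by $\tau(x,k,x')=(\sigma x,k-1,x')$ for $x\in C$. Partition $C$ into $q$ compact open sets on which $\sigma$ is injective. Then $\tau$ is at most $q$-to-one. The indicator function $a$ of $\{(\sigma x,-1,x)\mid x\in C\}$ lies in $K\G(\sigma)$, and $a\delta_g=\delta_{\tau g}$, read as $0$ when $\tau g$ is undefined.

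(1) Put $V=C\cup\sigma C$ and $b=1_V-a$. Choose $n\geq1$ and $y=1_Vy1_V$ with $b^nyb^n=b^n$, and let $M$ bound the number of nonzero entries in a column of $y$. Since $\tau$ lowers the middle coordinate, $b$ is injective on $1_VK[\G(\sigma)]$. So $f=yb^nf$ for all $f$ in that space.

Suppose $x,\dots,\sigma^{N-1}x\in C$, and let $g=(x,0,x)$. Write $(1-T)^{-n}=\sum\kappa_iT^i$ in $K[[T]]$, and put $f=\sum_{i<N}\kappa_ia^i\delta_g$. Then $b^nf$ is a combination of $\delta_g$ and the $a^i\delta_g$ with $N\le i<N+n$. So $f$ has at most $M(n+1)$ nonzero coordinates. On the other hand, the $\kappa_i$ satisfy a recurrence of order $n$ and are not eventually zero, so no $n$ consecutive ones vanish. As the $\tau^ig$ with $i<N$ are distinct, $\lfloor N/n\rfloor\le M(n+1)$. This bounds $N$.

(2) Write the members of $\Sigma$ as finite unions of sets $Z(A,m,n,B)$. Let $C$ be the union of all the corresponding sets $\sigma^iA$ $(i<m)$ and $\sigma^jB$ $(j<n)$. If $U\in\Sigma$ and $Ug$ is defined, then $\tau^m(Ug)=\tau^ng$ for some $m,n$. By transience some power $\tau^N$ is nowhere defined. So all elements of a $\Sigma$-component have the same last iterate under $\tau$, and there are at most $1+q+\dots+q^{N-1}$ of them.
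\end{proof}

We can now give the extension of \cite[Theorem 1]{AR}.

\begin{theorem}\label{main}
Let $K$ be a field and $\G$ an ample groupoid. Suppose that $\operatorname{char}K=0$, or that $\G=\G(\sigma)$ for some $\sigma$. The following are equivalent.

(1) $K\G$ is von Neumann regular.

(2) $K\G$ is $\pi$-regular.

(3) $\G$ is approximately quasi-compact.

(4) $K\G$ is a directed union of finite dimensional semisimple subalgebras.

(5) $K\G$ is strongly $\pi$-regular.

\noindent If the isotropy groups of $\G$ are torsion-free, as they are for $\G(\sigma)$, then (4) may be replaced by the condition that $K\G$ is locally $K$-matricial.
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2) is clear, and (2) $\Rightarrow$ (3) follows from Propositions \ref{zero} and \ref{rankone}.

(3) $\Rightarrow$ (4). Since $\Gamma(\G)$ is locally finite, every element of an isotropy group has finite order. So $\G$ is principal if its isotropy groups are torsion-free. Now apply Proposition \ref{local}, which also gives the last assertion.

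(4) $\Rightarrow$ (1) and (4) $\Rightarrow$ (5) hold because finite dimensional semisimple algebras have both properties.

(5) $\Rightarrow$ (2). If $a^n=a^{n+1}x=ya^{n+1}$, then $a^n=a^{2n}x^n=y^na^{2n}$. Hence $a^nx^na^n=y^na^{2n}x^na^n=y^na^{2n}=a^n$.
\end{proof}

\begin{example}
For an arbitrary graph $E$ we have $L_K(E)\cong K\G(\sigma)$, where $\sigma$ is the shift on the boundary path space \cite{Ri}. A cycle produces an isotropy group $\Z$, so that (3) fails. In a compact subset of $\operatorname{dom}\sigma$ only finitely many edges occur as first edges, so $\sigma$ is transient when $E$ is acyclic. Thus Theorem \ref{main} contains \cite[Theorem 1]{AR}.
\end{example}

We turn to the failure of Theorem \ref{main} in positive characteristic. We shall build an infinite connected graph on which every operator defined by a local rule is algebraic in characteristic $p$. Assembling finite graphs along a few boundary points is familiar from constructions of periodic groups such as \cite{N}, and the graph is a linear analogue of a trap for finite automata \cite{Ro}. The cancellation modulo $p$ comes from Chevalley's theorem \cite{Ch}: polynomials over $\F_p$ without constant term have a nontrivial common zero if the sum of their degrees is less than the number of variables.

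\subsection*{The Block Construction}

\begin{definition}
A \emph{network} is a set $Z$ with two partial bijections $\alpha,\beta$. Its \emph{edges} run from $z$ to $\alpha z$ and from $z$ to $\beta z$, whenever these are defined; connectedness ignores orientation. The \emph{letters} are $\alpha^{\pm1},\beta^{\pm1}$. A \emph{height function} is a map $h:Z\to\Z$ which increases by $1$ along every edge.

A \emph{block} is a finite connected network $W$ with a chosen vertex $w_\xi$ for each letter $\xi$, such that $\xi w_\xi$ is undefined. These four vertices are the \emph{ports}. For a network $Z$ and a block $W$, the network $Z[W]$ has vertex set $Z\times W$, with
$$\xi(z,w)=(z,\xi w),\qquad \xi(z,w_\xi)=(\xi z,w_{\xi^{-1}})$$
whenever the right sides are defined. Edges of the second kind are \emph{connecting edges}. If $Z$ is a block, then so is $Z[W]$, with ports $(z_\xi,w_\xi)$. This substitution is associative.
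\end{definition}

Fix a prime $p$ and an integer $c\ge1$. Let $R$ be the polynomial ring over $\F_p$ in $\nu=5c^2$ variables, arranged as five generic $c\times c$ matrices: $A_0$, and $A_\xi$ for each letter $\xi$. For a network $Z$ put
$$a_Z=A_0\otimes1+\sum_\xi A_\xi\otimes\xi ,$$
a $Z\times Z$ matrix with entries in $\mathrm M_c(R)$. We call a block $W$ \emph{$(p,c)$-isolating} if its four ports are distinct and, for all $j\geq0$, the $(w,w')$ entry of $a_W^j$ is zero whenever $w,w'$ are different ports.

\begin{lemma}\label{glue}
If $W$ is $(p,c)$-isolating, then there is a monic $f\in R[T]$ with $f(a_{Z[W]})=0$ for every network $Z$.
\end{lemma}

\begin{proof}
Write $a_{Z[W]}=a_0+\sum_eb_e$. Here $a_0$ is a direct sum of copies of $a_W$, the index $e$ runs over the connecting edges, and $b_e$ consists of the two entries which cross $e$. Different connecting edges have disjoint sets of endpoints, and these endpoints are ports. So $b_ea_0^jb_{e'}=0$ for $e\ne e'$ and all $j\geq 0$. Expanding powers, we find for every polynomial $f$ that
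$$f(a_{Z[W]})=f(a_0)+\sum_e\big(f(a_0+b_e)-f(a_0)\big),$$
the sum being finite on each vector. Each $a_0+b_e$ is a direct sum of copies of $a_W$ and one matrix $a_{Z'[W]}$, where $Z'$ is a single edge or loop labelled $\alpha$ or $\beta$. Take for $f$ the product of the characteristic polynomials over $R$ of these five finite matrices.
\end{proof}

We obtain isolating blocks as covers. Let $Z$ be a finite connected network, and let $\rho(Z)$ be the number of edges outside a spanning tree. Let $\varphi$ be a function from the edges to a finite abelian group $Q$. The \emph{cover} $Z^\varphi$ is the network on $Z\times Q$ in which an edge $e$ from $z$ to $z'$ lifts to edges from $(z,q)$ to $(z',q+\varphi(e))$. It is connected if $\varphi$ vanishes on a spanning tree and its values generate $Q$. In that case $\rho(Z^\varphi)-1=|Q|(\rho(Z)-1)$.

We may identify $a_{Z^\varphi}$ with a matrix $a^\varphi$ of size $c|Z|$ over the group ring $RQ$. The $(z',z)$ entry of $(a^\varphi)^j$ is a sum over the walks of $j$ steps from $z$ to $z'$, with pauses allowed. Each walk contributes the corresponding product of generic matrices, times the group element given by the signed sum of $\varphi$ along the walk.

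\begin{lemma}\label{chev}
Let $Z$ be a finite connected network and $P$ a set of four vertices. Suppose that $a_Z$ satisfies a monic polynomial of degree $D$ over $R$, and that
$$\rho(Z)>16c^2p^2(pD)^{\nu+1}.$$
Then there is a connected cover $Z^\varphi$ with group $\Z/p\Z$ having the following properties.

(1) $a_{Z^\varphi}$ satisfies a monic polynomial of degree $pD$ over $R$.

(2) For $z,z'\in P$ and $j\ge0$, the $((z',q'),(z,q))$ entry of $a_{Z^\varphi}^j$ is zero if $q\ne q'$, and is the $(z',z)$ entry of $a_Z^j$ if $q=q'$.
\end{lemma}

\begin{proof}
Write the group ring as $R[\varepsilon]/(\varepsilon^p)$, with group generator $1+\varepsilon$. Let $f$ be the given polynomial. For any $\varphi$ we have $a^\varphi\equiv a_Z$ modulo $\varepsilon$. So $f(a^\varphi)$ is divisible by $\varepsilon$, and $f(a^\varphi)^p=0$. This gives (1).

Let $\varphi$ be zero on a spanning tree, and regard its other $\rho(Z)$ values as unknowns in $\F_p$. The signed sum of $\varphi$ along a walk is a linear form $\ell$ in the unknowns, and the walk carries the factor
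$$(1+\varepsilon)^\ell=\sum_{i<p}\binom{\ell}{i}\varepsilon^i.$$
For $1\le i<p$, the coefficient $\binom\ell i$ is a polynomial of degree less than $p$ without constant term.

We require that for $z,z'\in P$, $j<pD$ and $1\le i<p$, the coefficient of $\varepsilon^i$ in the $(z',z)$ entry of $(a^\varphi)^j$ be zero. This coefficient is a $c\times c$ matrix of forms of degree $j$ in $\nu$ variables, and there are at most $(pD)^\nu$ monomials of that degree. So we have imposed at most $16c^2p(pD)^{\nu+1}$ polynomial equations over $\F_p$ on the unknowns, each of degree less than $p$ and without constant term. Chevalley's theorem gives a solution $\varphi\ne0$, and then $Z^\varphi$ is connected.

For this $\varphi$, the entries of $(a^\varphi)^j$ indexed by $P\times P$ lie in $\mathrm M_c(R)$ when $j<pD$. By (1) the same holds for all $j$. Setting $\varepsilon=0$ identifies them with the entries of $a_Z^j$, which is (2).
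\end{proof}

For $N\geq1$, the \emph{ladder} $L_N$ is the block on $\{0,\dots,3N\}\times\{0,1\}$ with $\alpha(i,j)=(i+1,j)$ for $i<3N$ and $\beta(i,0)=(i,1)$. Its ports are
$$w_{\alpha^{-1}}=(0,0),\qquad w_{\beta^{-1}}=(N,0),\qquad w_\beta=(2N,1),\qquad w_\alpha=(3N,0).$$

\begin{lemma}\label{ladder}
For all sufficiently large $N$ there is a $(p,c)$-isolating block which is an iterated cover of $L_N$, with each port lying over the corresponding port of $L_N$.
\end{lemma}

\begin{proof}
We have $|L_N|=6N+2$ and $\rho(L_N)=3N$. Let $\varphi$ vanish on a spanning tree and send the other edges to a basis of $Q=(\Z/p\Z)^{3N}$. Then $Z_1=L_N^\varphi$ is connected and $\rho(Z_1)\ge p^{3N}$. By the Cayley--Hamilton theorem, $a^\varphi$ satisfies a monic polynomial $\chi$ of degree $c(6N+2)$ over $RQ$. The $p$th power of any element of $RQ$ lies in $R$, so $\chi^p\in R[T]$. Thus $a_{Z_1}$ satisfies a monic polynomial over $R$ of degree $D=pc(6N+2)$.

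Since $D$ is linear in $N$, we have $p^{3N}>16c^2p^2(p^2D)^{\nu+1}$ for large $N$. This permits two successive applications of Lemma \ref{chev}. Choose lifts of the four ports to $Z_1$, and apply the lemma to them to obtain $Z_2=Z_1\times\Z/p\Z$. Lift the ports for $\alpha^{\pm1}$ with second coordinate $0$, and those for $\beta^{\pm1}$ with second coordinate $1$. Apply the lemma to these four vertices to obtain $Z_3=Z_2\times\Z/p\Z$. Now lift the ports for $\alpha,\beta$ with coordinate $0$, and those for $\alpha^{-1},\beta^{-1}$ with coordinate $1$. Any two ports of $Z_3$ received different coordinates in at least one of the two steps. By Lemma \ref{chev}(2), $Z_3$ is isolating.
\end{proof}

Fix a sequence of primes $p_0,p_1,\dots$ in which every prime occurs infinitely often. We define blocks $B_n$ with height functions $h_n$, starting with the one-point block $B_0$ without edges. Given $B_n$, with ports $b_\xi$, put
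$$H_\xi=h_n(b_\xi)-h_n(b_{\xi^{-1}})+1\qquad(\xi=\alpha,\beta),$$
and assume inductively that $H_\alpha\ge1$. Let $c_n=(n+1)|B_n|$. Take a $(p_n,c_n)$-isolating block $W_n$ over a ladder $L_N$ as in Lemma \ref{ladder}, and set $B_{n+1}=W_n[B_n]$. If $w\in W_n$ lies over $(i,j)$, put
$$h_{n+1}(w,b)=h_n(b)+iH_\alpha+jH_\beta .$$
This is a height function, and the new value of $H_\alpha$ is $(3N+1)H_\alpha\geq1$. Up to errors independent of $N$, the ports of $B_{n+1}$ have heights $0$, $NH_\alpha$, $2NH_\alpha$ and $3NH_\alpha$. By taking $N$ large at each step we arrange that
\begin{equation}\label{gap}
\text{for $n\ge1$, any two ports of $B_n$ differ in height by at least $n+2$.}
\end{equation}

Choose a vertex $o_n\in W_n$ which is not a port, and identify $B_n$ with $\{o_n\}\times B_n\subseteq B_{n+1}$. Let $Y=\bigcup_nB_n$. This is an infinite connected network. It has a height function $h$, because height functions on a connected network are unique up to a constant. Let $Y_m$ be the network formed in the same way from $W_m,W_{m+1},\dots$. Then
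$$Y=Y_m[B_m]\qquad\text{and}\qquad Y_m=Y_{m+1}[W_m].$$
The $B_m$-coordinate of $y\in Y$ is its \emph{$m$-position}. It determines the $n$-position for every $n\le m$. Distinct vertices of $Y$ have distinct $m$-positions for large $m$, since both lie in $B_m$.

For a field $K$, let $\A$ be the unital algebra of operators on $K[Y]$ generated by the four letters and the projections $e_{n,b}$ onto the vertices of $n$-position $b$. It is closed under transposition.

\begin{proposition}\label{alg}
If $\operatorname{char}K=p>0$, then $\mathrm M_k(\A)$ is algebraic for every $k$.
\end{proposition}

\begin{proof}
Let $\mathcal L$ be the span of $1$ and the generators, and suppose first that $a\in \mathrm M_k(\mathcal L)$. Choose $m\ge k$ with $p_m=p$, so large that $n\le m$ for every $e_{n,b}$ occurring in $a$. On $K[Y]=K[B_m]\otimes K[Y_m]$, these $e_{n,b}$ have the form $A\otimes1$, and a letter $\xi$ has the form $A\otimes1+A'\otimes\xi$. So $a=A_0'\otimes1+\sum_\xi A'_\xi\otimes\xi$, with scalar matrices of size $k|B_m|\le c_m$. After bordering these matrices with zeros, $a$ is a specialization of the generic operator $a_{Y_m}$ for the pair $(p_m,c_m)$. Since $Y_m=Y_{m+1}[W_m]$, Lemma \ref{glue} shows that $a$ is algebraic.

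The general case follows by the usual linearization. Any rectangular matrix $a$ over $\A$ is a product $a_1\cdots a_r$ of rectangular matrices over $\mathcal L$. Indeed, write $a=\sum_i l_ia'_i$ with $l_i\in\mathcal L$ and with each $a'_i$ of lower degree in the generators. Then $a$ is the block row $(l_iI)_i$ times the block column $(a_i')_i$, and induction applies. If $a$ is square, form the matrix with blocks $a_1,\dots,a_r$ in positions $(1,2),(2,3),\dots,(r,1)$. It is algebraic by the first paragraph. Its $r$th power is block diagonal with first block $a$, so $a$ is algebraic.
\end{proof}

\subsection*{The 2-Graph Construction}

A \emph{$k$-graph} \cite{KP} is a countable category $\Lambda$ with a degree functor to $\N^k$, such that each morphism of degree $m+m'$ factors uniquely into morphisms of degrees $m$ and $m'$. Write $r$ and $s$ for range and source, and $v\Lambda^m$ for the set of morphisms with range $v$ and degree $m$. We consider only \emph{row-finite $k$-graphs without sources}, meaning that every $v\Lambda^m$ is finite and nonempty.

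The \emph{Kumjian--Pask algebra} $\KP_K(\Lambda)$ of \cite{ACHR} has generators $S_\lambda,S_{\lambda^*}$ for $\lambda\in\Lambda$. The elements $S_v=S_{v^*}$ for vertices $v$ are orthogonal idempotents, and the other relations are
\begin{gather*}
S_\lambda S_\mu=S_{\lambda\mu},\quad S_{\mu^*}S_{\lambda^*}=S_{(\lambda\mu)^*}\quad(s(\lambda)=r(\mu)),\\
S_{\lambda^*}S_\mu=\delta_{\lambda,\mu}S_{s(\lambda)}\quad(\deg\lambda=\deg\mu),\qquad S_v=\sum_{\lambda\in v\Lambda^m}S_\lambda S_{\lambda^*}.
\end{gather*}
We use two known facts. First, $\KP_K(\Lambda)\cong K\G_\Lambda$, where the path groupoid $\G_\Lambda$ is ample and its isotropy groups are subgroups of $\Z^k$ \cite[Proposition 5.4]{CP}. Second, by \cite[Theorem 6.1]{ACHR}, $\KP_K(\Lambda)$ is simple if the following two conditions hold.
\begin{itemize}
\item \emph{Aperiodicity}: each vertex is the range of an infinite path whose shifts are pairwise distinct.
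\item \emph{Cofinality}: for each vertex $v$ and infinite path $x$, some morphism has range $v$ and source a vertex $x(m)$ of $x$.
\end{itemize}

\begin{definition}
A \emph{cell} of \emph{width} $n$ is a pair $(J,C)$, where $J=[i,i+n]$ is an interval of integers and $C$ is a connected component of the subnetwork of $Y$ induced on $h^{-1}(J)$. The \emph{label} of $y\in C$ consists of $h(y)-i$ and the $n$-position of $y$. Two cells of the same width have the same \emph{type} if there is a label-preserving isomorphism between their networks.
\end{definition}

\begin{lemma}\label{cells}
The vertices of a cell of width $n$ have distinct $n$-positions. So there are finitely many types of each width, and the isomorphism between two cells of the same type is unique.
\end{lemma}

\begin{proof}
Cells of width $0$ are single vertices. Let $n\ge1$, and view $Y$ as $Y_n[B_n]$. By (\ref{gap}), $C$ contains at most one port from each copy of $B_n$, so each copy meets at most one connecting edge lying in $C$. As $C$ is connected, it lies in one copy, or in two copies joined by a connecting edge. In the second case, corresponding vertices of the two copies differ in height by $|H_\alpha|$ or $|H_\beta|$. By (\ref{gap}) these numbers exceed $n$, so $C$ cannot contain both vertices.
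\end{proof}

For cells $\gamma=([i,j],C)$ and $\gamma'=([i',j'],C')$, write $\gamma\subseteq\gamma'$ if $[i,j]\subseteq[i',j']$ and $C\subseteq C'$. The \emph{degree} of this pair is $(i-i',j'-j)\in\N^2$. Each cell $\gamma$ has exactly one enlargement $\gamma_m\supseteq\gamma$ of each degree $m\in\N^2$. An isomorphism of cells carries subcells to subcells of the same type.

Define a category $\Lambda$ as follows. Its objects are the types. Its morphisms are the isomorphism classes $[\gamma\subseteq\gamma']$ of nested pairs, with range the type of $\gamma$ and source the type of $\gamma'$. By Lemma \ref{cells}, for any given cell $\gamma'$ the morphisms whose source is the type of $\gamma'$ correspond bijectively to the subcells of $\gamma'$. So the rule
$$[\gamma\subseteq\gamma'][\gamma'\subseteq\gamma'']=[\gamma\subseteq\gamma'']$$
defines a composition. Uniqueness of enlargements gives unique factorization, and their existence shows that there are no sources. Row-finiteness follows from Lemma \ref{cells}. Thus $\Lambda$ is a row-finite $2$-graph without sources. It does not depend on $K$.

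\begin{theorem}\label{counter}
Let $\Lambda$ be the $2$-graph just constructed, and let $K$ be any field.

(1) $\KP_K(\Lambda)$ is simple.

(2) If $\operatorname{char}K>0$, then every matrix algebra over $\KP_K(\Lambda)$ is algebraic. In particular, $\KP_K(\Lambda)$ is strongly $\pi$-regular and $\pi$-regular.

(3) $\KP_K(\Lambda)$ is neither locally finite dimensional nor von Neumann regular. If $\operatorname{char}K=0$, it is not $\pi$-regular.

(4) $\G_\Lambda$ is principal, and is not approximately quasi-compact.
\end{theorem}

\begin{proof}
(1) The enlargements of a cell $\gamma$ define an infinite path $x$, with $x(m,m')=[\gamma_m\subseteq\gamma_{m'}]$, whose range is the type of $\gamma$. Suppose its shifts by $m$ and $m'$ agree. Let the isomorphism $\gamma_m\to\gamma_{m'}$ send $y$ to $y'$. For every $l$, this isomorphism extends to an isomorphism $\gamma_{m+(l,l)}\to\gamma_{m'+(l,l)}$. So $y$ and $y'$ have the same $n$-position for all $n$, whence $y=y'$. Comparing labels and widths gives $m=m'$. This proves aperiodicity.

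Let $v$ be the type of a cell $(J,C)$ of width $n$. Choose $k>n$ with $C\subseteq B_{k-1}$. Since $o_{k-1}$ is not a port, $C$ contains no port of $B_k$. Hence every copy of $B_k$ in $Y=Y_k[B_k]$ contains a cell of type $v$. Given an infinite path $x$, put $l=|B_k|+n$, and represent $x(0,(l,l))$ by a pair $\gamma\subseteq\gamma'$. Choose a vertex $y$ of $\gamma$. The interval of $\gamma'$ contains $[h(y)-l,h(y)+l]$. So $\gamma'$ contains the copy of $B_k$ through $y$, and has a subcell of type $v$. This proves cofinality.

For the remaining parts we use a representation on the vector space with basis the cells. Let $S_\lambda$ send $\delta_{\gamma'}$ to $\delta_\gamma$ when $[\gamma\subseteq\gamma']=\lambda$, and kill the cells not of type $s(\lambda)$. Let $S_{\lambda^*}$ be its transpose. Each $S_\lambda$ is a partial bijection whose domain is the set of cells of type $s(\lambda)$. As $\lambda$ runs over $v\Lambda^m$, the images partition the cells of type $v$. So the defining relations hold. By (1) this representation is faithful.

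\medskip

(2) Choose a base vertex in each type, so that every cell $\gamma$ has a base vertex $y(\gamma)$. A cell is determined by its type and its base vertex. For a type $v$, let $e_v$ be the projection of $K[Y]$ onto the base vertices of cells of type $v$. We claim that $e_v\in\A$.

Let $(J,C)$ have type $v$, width $n$ and base vertex $y_0$. For each $z\in C$ choose a word $\omega_z$ in the letters which leads from $y_0$ to $z$ inside $C$, with $\omega_{y_0}$ empty. Consider the following conditions on $y\in Y$.

(a) For each $z\in C$, the vertex $\omega_zy$ is defined and has the $n$-position of $z$.

(b) Let $z\in C$, and let $\xi$ be a letter with exponent $\pm1$ such that $h(z)\pm1\in J$. Then $\xi\omega_zy$ is defined if and only if $\xi z$ is, and in that case they have the same $n$-position.

\noindent These conditions hold if $y$ is the base vertex of a cell of type $v$. Conversely, suppose they hold, and let $(J',C')$ be the cell through $y$ with $J'=J+h(y)-h(y_0)$. Then $z\mapsto\omega_zy$ is a label-preserving injection $C\to C'$. By Lemma \ref{cells} and (b), it respects edges and its image is closed under the edges of $C'$. So it is an isomorphism, and $y$ is the base vertex of a cell of type $v$. The conditions express $e_v$ as a finite product of projections of the forms $\omega^{-1}e_{n,b}\,\omega$ and $1-\omega^{-1}\omega$, with $\omega$ a word. This proves the claim.

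A given matrix over $\KP_K(\Lambda)$ involves only generators whose source has width at most some $n$. Let $I$ be the finite set of types of width at most $n$. These generators kill the wider cells and preserve the span of the others. Embed that span in $K[I\times Y]$ by sending a cell to its type and base vertex, and extend the operators by zero. Then $S_\lambda$ becomes an $I\times I$ matrix with the single nonzero entry $\omega e_{s(\lambda)}$. Here $\omega$ is a word leading from $y(\gamma')$ to $y(\gamma)$ inside $\gamma'$, where $\lambda=[\gamma\subseteq\gamma']$. The generator $S_{\lambda^*}$ becomes the transposed matrix. So the subalgebra generated by these elements embeds in $\mathrm M_{|I|}(\A)$, and Proposition \ref{alg} applies.

\medskip

(3) and (4). The cells of width $0$ are the vertices of $Y$, and they have a single type $v$. The two ends of an edge from $y$ to $y'$ lie in a common cell of width $1$. So there are $\lambda\in v\Lambda^{(1,0)}$ and $\mu\in v\Lambda^{(0,1)}$ with
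$$S_\lambda S_{\mu^*}\delta_y=\delta_{y'},\qquad S_\mu S_{\lambda^*}\delta_{y'}=\delta_y .$$
Since $Y$ is infinite and connected, the finitely many elements $S_\lambda,S_{\lambda^*}$ with $\lambda\in v\Lambda^{(1,0)}\cup v\Lambda^{(0,1)}$ generate an infinite dimensional subalgebra. By Proposition \ref{local}, $\G_\Lambda$ is not approximately quasi-compact. So $\KP_K(\Lambda)$ is not von Neumann regular by \cite[Theorem A]{SW}, and in characteristic zero it is not $\pi$-regular by Theorem \ref{main}.

Finally, a nontrivial isotropy element $g$ would have infinite order. If $g\in U\in\Gamma(\G_\Lambda)$, then $1_U^j\delta_g=\delta_{g^{j+1}}$ for all $j$. So $1_U$ would not be algebraic in $\F_2\G_\Lambda$, contrary to (2).
\end{proof}

Theorem \ref{counter} separates conditions (2) and (5) of Theorem \ref{main} from the other three. Over large fields these two conditions remain equivalent to each other, by an argument of the kind introduced by Amitsur \cite{Am}.

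\begin{proposition}\label{large}
Let $\G$ be any ample groupoid, and let $K$ have infinite transcendence degree over its prime field. Then $K\G$ is $\pi$-regular if and only if it is strongly $\pi$-regular, if and only if it is algebraic.
\end{proposition}

\begin{proof}
It suffices to show that if $K\G$ is $\pi$-regular, then each $a\in K\G$ is algebraic. Choose a finitely generated subfield $F$ and a compact open $V\subseteq\G^0$ with $a\in A=1_V(F\G)1_V$. Let $\theta\in K$ be transcendental over $F$. The element $b=1_V-\theta a$ is not a left or right zero divisor in $A[\theta]$, and hence not in $F(\theta)\otimes_FA$ or in $K\otimes_FA$. The last ring is the corner $1_V(K\G)1_V$, so it is $\pi$-regular, and $b$ is invertible in it. Applying an $F(\theta)$-linear retraction $K\to F(\theta)$ and clearing denominators gives $bg=q$, with $g\in A[\theta]$ and $0\ne q=\sum q_i\theta^i\in F[\theta]$. In $A[[\theta]]$ we have $g=q\sum_j\theta^ja^j$. A sufficiently high coefficient gives $\sum_iq_ia^{j-i}=0$.
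\end{proof}

Two matters are not settled here. We do not know whether $\pi$-regularity of $K\G$ implies strong $\pi$-regularity over fields such as $\F_p$. We also have no description of the groupoids with $\pi$-regular algebras in characteristic $p$. Such a description would have to include the case of groups, about which our example says nothing. For higher-rank graphs, however, we can say exactly when the theorem of Abrams and Rangaswamy is valid.

\begin{corollary}
Let $K$ be a field and $k\ge1$. Von Neumann regularity, $\pi$-regularity, strong $\pi$-regularity and the locally $K$-matricial property coincide for the Kumjian--Pask algebras over $K$ of all row-finite $k$-graphs without sources if and only if $k=1$ or $\operatorname{char}K=0$.
\end{corollary}

\begin{proof}
If $k=1$ or $\operatorname{char}K=0$, apply Theorem \ref{main}. Suppose $\operatorname{char}K>0$. For $k=2$, apply Theorem \ref{counter}. For $k>2$, let $\Omega$ be the $(k-2)$-graph with objects $\N^{k-2}$ and one morphism for each pair $m\le m'$. The path groupoid of the $k$-graph $\Lambda\times\Omega$ is the product of $\G_\Lambda$ with the full equivalence relation on $\N^{k-2}$. So $\KP_K(\Lambda\times\Omega)$ is the algebra of $\N^{k-2}\times\N^{k-2}$ matrices over $\KP_K(\Lambda)$ with finitely many nonzero entries. By Theorem \ref{counter} it is algebraic and not von Neumann regular.
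\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} \textsc{Abrams, G., Rangaswamy, K.M.}: Regularity conditions for arbitrary Leavitt path algebras, \emph{Algebr. Represent. Theory} \textbf{13}, 319--334 (2010).

\bibitem{Am} \textsc{Amitsur, S.A.}: Algebras over infinite fields, \emph{Proc. A.M.S.} \textbf{7}, 35--48 (1956).

\bibitem{ACHR} \textsc{Aranda Pino, G., Clark, J., an Huef, A., Raeburn, I.}: Kumjian--Pask algebras of higher-rank graphs, \emph{Trans. A.M.S.} \textbf{365}, 3613--3641 (2013).

\bibitem{Ch} \textsc{Chevalley, C.}: D\'emonstration d'une hypoth\`ese de M. Artin, \emph{Abh. Math. Sem. Univ. Hamburg} \textbf{11}, 73--75 (1935).

\bibitem{CP} \textsc{Clark, L.O., Pangalela, Y.E.P.}: Kumjian--Pask algebras of finitely aligned higher-rank graphs, \emph{J. Algebra} \textbf{482}, 364--397 (2017).

\bibitem{F} \textsc{Formanek, E.}: A problem of Herstein on group rings, \emph{Canad. Math. Bull.} \textbf{17}, 201--202 (1974).

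\bibitem{GPS} \textsc{Giordano, T., Putnam, I., Skau, C.}: Affable equivalence relations and orbit structure of Cantor dynamical systems, \emph{Ergodic Theory Dynam. Systems} \textbf{24}, 441--475 (2004).

\bibitem{KP} \textsc{Kumjian, A., Pask, D.}: Higher rank graph $C^*$-algebras, \emph{New York J. Math.} \textbf{6}, 1--20 (2000).

\bibitem{N} \textsc{Nekrashevych, V.}: Palindromic subshifts and simple periodic groups of intermediate growth, \emph{Ann. of Math.} \textbf{187}, 667--719 (2018).

\bibitem{Ri} \textsc{Rigby, S.W.}: The groupoid approach to Leavitt path algebras. arXiv:1811.02269.

\bibitem{Ro} \textsc{Rollik, H.A.}: Automaten in planaren Graphen, \emph{Acta Inform.} \textbf{13}, 287--298 (1980).

\bibitem{SW} \textsc{Steinberg, B., van Wyk, D.W.}: On von Neumann regularity of ample groupoid algebras. arXiv:2401.03308.

\end{thebibliography}

\end{document}
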